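\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\title{A partial simplification of the proof of the\\ dodecahedron theorem for distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nozaki and Shinohara proved, with the aid of a computer, that the regular dodecahedron is the only $5$-distance set in $\R^3$ with at least $20$ points. We derive their theorem from the outcome of their main computation by short arguments that can be checked by hand. One induction replaces their analysis of diameter graphs, and one rank estimate replaces their further computer classification of realizations. The main computation itself is quoted and not replaced, so the resulting proof is shorter than theirs but is not independent of it.
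\end{abstract}

\textbf{Key words}: Distance sets, dodecahedron, diameter graphs, oriented graphs.

\section{Introduction}

A finite set $X\subset\R^d$ is an \emph{$s$-distance set} if the Euclidean distance $|x-y|$ takes exactly $s$ values on pairs of distinct points of $X$. Similar sets are regarded as \emph{isomorphic}, and $g_d(s)$ denotes the largest size of an $s$-distance set in $\R^d$. In dimension three, $g_3(2)=6$ is due to Croft \cite{C62}; see also \cite{ES66}. Shinohara \cite{S13} proved $g_3(3)=12$, and Sz\"oll\H{o}si and \"Osterg{\aa}rd \cite{SO20} proved $g_3(4)=13$. Both of these proofs use a computer. The next case was settled by Nozaki and Shinohara.

\begin{theorem}[\cite{NS}]\label{thm:main}
A finite subset of $\R^3$ with at least $20$ points and at most $5$ distances is the vertex set of a regular dodecahedron. Hence $g_3(5)=20$.
\end{theorem}

Theirs is the only proof we know. It has three stages.
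\begin{enumerate}
\item[(I)] A study of diameter graphs finds $8$ points with at most $4$ distances.
\item[(II)] A computation tests which of the $1093$ possible distance patterns on $8$ points, enumerated in \cite{SO20}, might extend to $20$ points. It leaves $64$ patterns.
\item[(III)] The polynomial systems of these patterns are solved by computer. The $118$ resulting $4$-distance sets are compared with $116$ subsets of the dodecahedron, and two exceptional sets are excluded separately.
\end{enumerate}

We simplify (I) and (III). \textbf{We fall short of a proof that avoids the lemmas of \cite{NS}.} Stage (II), which carries the main difficulty, is quoted from \cite[Lemma 5.4]{NS} as Theorem~\ref{thm:comp} below. We have neither replaced nor repeated that computation. No other result of \cite{NS} is used.

The next two theorems are proved without any computer-assisted input. The first is the reduction of \cite[Theorem 1.3]{NS}, for which we give a much shorter proof.

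\begin{theorem}\label{thm:eight}
Every finite set $X\subset\R^3$ with $|X|\ge20$ has an $8$-point subset whose diameter is smaller than that of $X$.
\end{theorem}

The second handles all the surviving $4$-distance patterns at once, so that their realizations never have to be found.

\begin{theorem}\label{thm:rigid}
Let $\D$ be the vertex set of a regular dodecahedron, and let $Y\subset\D$ consist of $8$ points, no two antipodal. Let $\varphi:\D\to\R^3$ be an injection such that, for $y\in Y$ and $x\in\D$, the distance $|\varphi(y)-\varphi(x)|$ depends only on $|y-x|$. Then $\varphi(\D)$ is isomorphic to $\D$.
\end{theorem}

Several ideas below come from earlier work. The use of Dol'nikov's theorem \cite{D00} for distance sets is from \cite{S13,NS}. The decomposition in our induction is that of \cite[Lemma 3.6]{NS}; for related bounds on independence numbers, see \cite{ES18}. The Bose--Mesner algebra of the dodecahedron, the exchange of two of its distances, and the idea of matching a computer count with a Burnside count all appear in \cite{NS}. The labelling of the vertices by ordered pairs is classical \cite{Cox}.

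In Section 2 we describe subsets of the dodecahedron as oriented graphs and prove Theorem~\ref{thm:rigid}. Section 3 proves Theorem~\ref{thm:eight}. Section 4 states the quoted computation, and Section 5 deduces Theorem~\ref{thm:main}.

\section{The dodecahedron and its $8$-point subsets}

Place $\D$ on the unit sphere. For $x,y\in\D$ put $c(x,y)=0,1,2,3,4,5$ according as
\[
\langle x,y\rangle=1,\quad \tfrac{\sqrt5}{3},\quad \tfrac13,\quad -\tfrac13,\quad -\tfrac{\sqrt5}{3},\quad -1 .
\]
For fixed $x$ these values occur $1,3,6,6,3,1$ times. The number $c(x,y)$ is also the distance in the dodecahedron graph, which is distance-regular \cite{BCN}.

The set $\D$ splits into five regular tetrahedra $T_1,\dots,T_5$, which the rotation group of $\D$ permutes as the alternating group ${\rm Alt}(5)$ \cite{Cox}. Each $Q_i=T_i\cup(-T_i)$ is a cube. For distinct $i,j\in[5]=\{1,\dots,5\}$, the set $T_i\cap(-T_j)$ is a single vertex, which we call $ij$. Thus $\D$ is identified with the set of arcs of the complete graph $K_5$, and $-(ij)=ji$. For distinct $i,j,k$ we have
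\begin{equation}\label{eq:colors}
c(ij,ik)=c(ij,kj)=3,\qquad c(ij,ki)=c(ij,jk)=2 .
\end{equation}
The remaining values $1$ and $4$ therefore belong to disjoint arcs. Number the tetrahedra so that $c(12,34)=1$. Then $c(ij,kl)$ is $1$ or $4$ according as $(i,j,k,l,m)$ is an even or an odd permutation of $[5]$.

The group $H={\rm Sym}(5)\times\{\pm1\}$ acts on the arcs, with $-1$ acting by reversal. Its subgroup ${\rm Alt}(5)\times\{\pm1\}$ is the symmetry group of $\D$. The other elements exchange the values $1$ and $4$ of $c$ and preserve the rest. Fix a transposition $\sigma\in{\rm Sym}(5)$.

Call $Y\subset\D$ \emph{free} if it has $8$ points, no two antipodal. Equivalently, $Y$ is an orientation of $K_5$ with two edges deleted.

\begin{lemma}\label{lem:count}
The group $H$ has exactly $63$ orbits on free sets.
\end{lemma}

\begin{proof}
Let $h=(\pi,\varepsilon)\in H$, and consider the cycles of $\pi$ on the ten edges of $K_5$. To obtain a free set fixed by $h$, choose cycles of total length $8$ and orient each invariantly. A cycle has no invariant orientation if a power of $h$ reverses one of its edges, and has two otherwise. If $\pi$ has order $3$, $5$ or $6$, the cycle lengths are $(1,3,3,3)$, $(5,5)$ or $(1,3,6)$, and no selection has total $8$. In the other cases the numbers of fixed free sets are as follows.
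\[
\begin{array}{ccccc}
\hline
\pi&\text{conjugates}&\text{cycle lengths}&\varepsilon=1&\varepsilon=-1\\
\hline
\text{identity}&1&1,\dots,1&45\cdot2^8&0\\
(1\,2)&10&1,1,1,1,2,2,2&3\cdot2^5&0\\
(1\,2)(3\,4)&15&1,1,2,2,2,2&2^4&2^4+4\cdot2^5\\
(1\,2\,3\,4)&30&2,4,4&2^2&2^2\\
\hline
\end{array}
\]
Burnside's lemma gives $(11520+10\cdot96+15\cdot160+30\cdot8)/240=63$ orbits.
\end{proof}

Since $\sigma$ permutes $\D$, the following statement contains Theorem~\ref{thm:rigid}.

\begin{proposition}\label{prop:rigid}
Let $Y$ be free, let $a_0=0$ and $a_1,\dots,a_5>0$, and let $\varphi:\D\to\R^3$ satisfy
\[
|\varphi(y)-\varphi(x)|^2=a_{c(y,x)}\qquad(y\in Y,\ x\in\D).
\]
Then $\varphi$ or $\varphi\circ\sigma$ is the restriction of a similarity.
\end{proposition}

\begin{proof}
The neighbours of $ij$ in the dodecahedron graph are $kl$, $lm$, $mk$, where $(i,j,k,l,m)$ is even. Their sum is $\sqrt5$ times the vector $ij$. Hence the adjacency matrix has eigenvalue $\theta$ on each of the following spaces $U_\theta$ of functions on $\D$:
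\begin{align*}
U_{-2}&=\{ij\mapsto g_i+g_j\mid g\in\R^5,\ \textstyle\sum_i g_i=0\},\\
U_{0}&=\{ij\mapsto g_i-g_j\mid g\in\R^5\},\\
U_{1}&=\{f\mid f(ij)=f(ji)\text{ and }\textstyle\sum_{j\ne i}f(ij)=0\text{ for all }i\},\\
U_{\sqrt5}&=\{x\mapsto\langle u,x\rangle\mid u\in\R^3\},\qquad
U_{-\sqrt5}=\{x\mapsto\langle u,\sigma x\rangle\mid u\in\R^3\}.
\end{align*}
Their dimensions are $4,4,5,3,3$, so these spaces and the constants $\R$ are all the eigenspaces. By distance-regularity, the matrix $M=(a_{c(x,y)})_{x,y\in\D}$ is a polynomial in the adjacency matrix. It therefore acts as a scalar on each of them.

If a function $f$ has sum zero and $y\in Y$, then
\[
(Mf)(y)=\sum_xf(x)|\varphi(x)|^2-2\Big\langle\varphi(y),\sum_xf(x)\varphi(x)\Big\rangle ,
\]
which is an affine function of $\varphi(y)\in\R^3$. Let $W$ be the sum of $\R$ and those $U_\theta$ on which $M$ is nonzero. It follows that
\begin{equation}\label{eq:rank}
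\dim\{f|_Y\mid f\in W\}\le4 .
\end{equation}

We claim that restriction to $Y$ is injective on each of
\[
\R+U_{-2},\qquad \R+U_0,\qquad \R+U_1,\qquad U_{\sqrt5}+U_{-\sqrt5}.
\]
Some vertex $v$ of $K_5$ meets neither deleted edge. So the graph underlying $Y$ is connected and contains a triangle. Suppose that $f$ vanishes on $Y$.
\begin{itemize}
\item If $f\in\R+U_{-2}$, then $f(ij)=g_i+g_j$ for some $g\in\R^5$. This $g$ vanishes on the triangle, and hence everywhere.
\item If $f(ij)=b+g_i-g_j$, the triangle gives $\pm b\pm b\pm b=0$. So $b=0$, and then $g$ is constant.
\item If $f\in\R+U_1$, then $f$ is symmetric and $\sum_{j\ne i}f(ij)$ is independent of $i$. Taking $i=v$ shows that these sums are zero. Now $f$ is supported on the two deleted edges, and each of them has an end that is not on the other. So $f=0$.
\item If $f\in U_{\sqrt5}+U_{-\sqrt5}$, then $f$ is antisymmetric and orthogonal to $U_0$. Again all the sums $\sum_{j\ne i}f(ij)$ are zero, and the preceding argument gives $f=0$.
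\end{itemize}

This proves the claim. The four spaces have dimension at least $5$, so by \eqref{eq:rank} none lies in $W$. Thus $M$ vanishes on $U_{-2}$, $U_0$, $U_1$ and one of $U_{\pm\sqrt5}$. Replacing $(\varphi,Y)$ by $(\varphi\circ\sigma,\sigma Y)$ and exchanging $a_1$ and $a_4$ if necessary, we may assume that $M$ vanishes on $U_{-\sqrt5}$. Then $M$ is a linear combination of the all-ones matrix and the Gram matrix of $\D$. As its diagonal is zero,
\[
a_{c(x,y)}=q|x-y|^2\quad\text{for some }q>0 .
\]
After composing with a similarity, $\varphi$ therefore fixes every point of $Y$, and each $\varphi(x)$ has the same distances from the points of $Y$ as $x$.

It remains to see that $Y$ is not planar, for this forces $\varphi(x)=x$. The four arcs of $Y$ at $v$ are vertices of the cube $Q_v$, one on each body diagonal. They are coplanar only if they form a face. The plane of such a face contains no other point of $\D$. Indeed, in suitable coordinates the cube is $(\pm1,\pm1,\pm1)$, and the other vertices are the cyclic shifts of $(0,\pm\tau^{-1},\pm\tau)$, where $\tau=(1+\sqrt5)/2$.
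\end{proof}

\section{Independent sets in diameter graphs}

Write $\alpha(G)$ for the independence number of a graph $G$. The \emph{diameter graph} of a finite set $X$ joins the pairs of points at maximum distance. We need one published fact about it.

\begin{theorem}[Dol'nikov \cite{D00}]\label{thm:dol}
The diameter graph of a finite subset of $\R^3$ has no two vertex-disjoint odd cycles.
\end{theorem}

\begin{lemma}\label{lem:graph}
Let $0\le a\le7$ be an integer. If a graph $G$ of order $n$ has no cycle of length $3$ or $5$, and $\alpha(G)\le a$, then
\[
n\le\max\Big\{\frac{7a}3,\ \frac{10a}3-4\Big\}.
\]
\end{lemma}

\begin{proof}
We use induction on $a$, noting that the maximum equals $7a/3$ for $a\le4$. If all degrees are at most $2$, the components are paths and cycles. Each has an independent set containing at least $3/7$ of its vertices, so $n\le7a/3$.

Otherwise take a vertex $v$ of degree $k\ge3$. Let $N_1$ and $N_2$ be the sets of vertices at distance $1$ and $2$ from $v$, and let $R$ consist of all vertices outside $\{v\}\cup N_1\cup N_2$. Since there is no cycle of length $3$ or $5$, both $N_1$ and $\{v\}\cup N_2$ are independent. No edge joins $N_1$ to $R$, so the graph induced on $R$ has independence number at most $a-k\le4$. By induction,
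\[
n=|\{v\}\cup N_2|+|N_1|+|R|\le a+k+\frac{7(a-k)}3=\frac{10a-4k}3\le\frac{10a}3-4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Let $G$ be the diameter graph of $X$. We must show that $\alpha(G)\ge8$. If $G$ has a cycle of length $3$ or $5$, delete its vertices. By Theorem~\ref{thm:dol} the remaining graph is bipartite, and it has at least $15$ vertices. If $G$ has no such cycle, then $\alpha(G)\le7$ would give $|X|\le58/3<20$ by Lemma~\ref{lem:graph}.
\end{proof}

\section{Colorings and their extensions}

A point set colors the edges of a complete graph by their lengths. Two colorings are \emph{equivalent} if they differ by a renaming of the points and the colors.

Given a coloring on $n$ points, assign distinct nonzero complex numbers to its colors. Let $m_{ij}$ be the number assigned to the color of $\{i,j\}$, put $m_{ii}=0$, and form the matrix
\[
(m_{in}+m_{jn}-m_{ij})_{1\le i,j<n}.
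\]
The coloring is \emph{quasi representable} if some assignment makes the rank of this matrix at most $3$. It is \emph{weakly quasi representable} if some assignment makes all its principal $4\times4$ minors vanish. The coloring of a subset of $\R^3$ has both properties: assign to each color its squared distance.

Up to equivalence, there are $1093$ quasi representable colorings on $8$ points with at most four colors \cite{SO20}. For such a coloring $C$, with colors taken from $[5]$, Nozaki and Shinohara define a graph $G(C)$ as follows. A word in $[5]^8$ prescribes the colors from a new point to the eight given ones. It is a vertex of $G(C)$ if the resulting coloring on $9$ points is weakly quasi representable. Two vertices, possibly equal, are joined if for some color in $[5]$ between the two new points the resulting coloring on $10$ points is weakly quasi representable. Let $\omega^*(C)$ be the clique number of $G(C)$ plus its number of loops.

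The following is the computer result on which the rest of the paper depends.

\begin{theorem}[{\cite[Lemma 5.4]{NS}}]\label{thm:comp}
Among the colorings above with three or four colors, those with $\omega^*(C)\ge12$ are the coloring of the cube and exactly $63$ colorings with four colors. For each of them, both $\omega^*(C)$ and the clique number of $G(C)$ equal $12$, and there is just one clique of order $12$.
\end{theorem}

For the cube, uniqueness is to be read up to the exchange of the two unused colors.

Call $(X,Y)$ an \emph{extension} if $X\subset\R^3$ is a finite set with at least $20$ points and at most $5$ distances, and $Y\subset X$ has $8$ points and at most $4$ distances.

\begin{corollary}\label{cor:ext}
Let $(X,Y)$ be an extension.
\begin{itemize}
\item[\rm(i)] The coloring of $Y$ is one of the $64$ in Theorem~\ref{thm:comp}.
\item[\rm(ii)] Let $(X',Y')$ be an extension such that $Y$ and $Y'$ have equivalent colorings. Then there is a bijection $\varphi:X\to X'$ with $\varphi(Y)=Y'$ such that, for $y\in Y$ and $x\in X$, the distance $|\varphi(y)-\varphi(x)|$ depends only on $|y-x|$.
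\end{itemize}
\end{corollary}

\begin{proof}
Since $g_3(2)=6$, the coloring $C$ of $Y$ has three or four colors. Each point of $X\setminus Y$ gives a vertex of $G(C)$, and any two points give joined vertices. As $Y$ is not collinear, at most two points give the same vertex, and such a vertex has a loop. Hence $12\le|X\setminus Y|\le\omega^*(C)$, which proves (i).

By Theorem~\ref{thm:comp}, $G(C)$ has no loops, and $X\setminus Y$ corresponds bijectively to the clique of order $12$. For (ii), name the points and colors of $X'$ so that $Y'$ has the same coloring $C$ and $X'\setminus Y'$ gives the same clique. Then match the points that give the same word.
\end{proof}

\section{$5$-distance sets with at least $20$ points}

\begin{lemma}\label{lem:cube}
An $8$-point subset of $\R^3$ with the coloring of a cube is a cube, and its three colors keep their roles as edges, face diagonals and body diagonals.
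\end{lemma}

\begin{proof}
The set consists of two congruent regular tetrahedra $\{v_1,\dots,v_4\}$ and $\{w_1,\dots,w_4\}$, with $|w_i-v_i|=r$ and $|w_i-v_j|=s$ for all $i\ne j$. Centre the first tetrahedron at the origin. Since $w_i$ is equidistant from the three $v_j$ with $j\neq i$, we have $w_i=t_iv_i$. From $s^2-r^2=\frac83t_i|v_i|^2$, all the $t_i$ are equal. Their common value is $\pm1$ by congruence, and it is $-1$ because the points are distinct.
\end{proof}

\begin{lemma}\label{lem:match}
Each of the $63$ colorings with four colors in Theorem~\ref{thm:comp} is the coloring of a free subset of $\D$.
\end{lemma}

\begin{proof}
If $Y$ is free, then $(\D,Y)$ is an extension. A cube inscribed in the unit sphere contains antipodal points, so $Y$ is not a cube. By Corollary~\ref{cor:ext}(i) and Lemma~\ref{lem:cube}, its coloring is one of the $63$.

Suppose that free sets $Y$ and $Y'$ have equivalent colorings. Corollary~\ref{cor:ext}(ii) gives a bijection $\varphi:\D\to\D$ with $\varphi(Y)=Y'$ to which Proposition~\ref{prop:rigid} applies. So $\varphi$ or $\varphi\circ\sigma$ is a symmetry of $\D$, and $\varphi\in H$. The $63$ orbits of Lemma~\ref{lem:count} therefore give $63$ inequivalent colorings, and these exhaust the list.
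\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, using Theorem~\ref{thm:comp}]
Let $X$ have at least $20$ points and at most $5$ distances. By Theorem~\ref{thm:eight} there is an extension $(X,Y)$ in which $Y$ has smaller diameter than $X$. By Corollary~\ref{cor:ext}(i) and Lemma~\ref{lem:match}, $Y$ has the coloring of a set $Y_0\subset\D$ that is either free or the cube $Q_1$. Corollary~\ref{cor:ext}(ii) gives a bijection $\varphi:\D\to X$ with $\varphi(Y_0)=Y$, and numbers $a_0,\dots,a_5$, such that
\[
|\varphi(y)-\varphi(x)|^2=a_{c(y,x)}\qquad(y\in Y_0,\ x\in\D).
\]

Suppose that $Y_0=Q_1$. By Lemma~\ref{lem:cube}, $Y$ is a cube and $a_2+a_3=a_5$. A vertex outside $Q_1$ has the form $ij$ with $i,j\ne1$. By \eqref{eq:colors}, the squared distances from $\varphi(ij)$ to the opposite vertices $\varphi(1i)$ and $\varphi(i1)$ of $Y$ are $a_2$ and $a_3$. Thus $\varphi(ij)$ sees a body diagonal at a right angle, and so lies on the circumsphere of $Y$. All of $X$ then lies on this sphere, whose diameter is that of $Y$. This contradicts the choice of $Y$.

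Hence $Y_0$ is free, and Theorem~\ref{thm:rigid} shows that $X$ is isomorphic to $\D$. Since $\D$ has $20$ points and $5$ distances, $g_3(5)=20$.
\end{proof}

\end{document}
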